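\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\de{\delta}
\def\sem{\setminus}
\def\PP{{\cal P}}
\def\kECSS{{\sc $k$-ECSS}}
\def\kECSM{{\sc $k$-ECSM}}

\title{Improved bicriteria approximation for $5$-edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc $k$-Edge-Connected Spanning Subgraph} ({\kECSS}) problem asks for a cheapest $k$-edge-connected spanning subgraph of a given multigraph.
Kumar and Swamy, and independently Nutov, showed that without exceeding the value of the Cut-LP one can get connectivity $k-2$ for $k$ even, but only $k-3$ for $k$ odd.
Fu, Klein, and Koh recently obtained connectivity $2$ for $k=3$.
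We remove the extra loss for the next odd value: for $k=5$ we compute a $3$-edge-connected subgraph of cost at most the LP value.
The previous bound on the cost of such a subgraph was $6/5$ times this value.
As a consequence, every fractionally $5$-edge-connected vector is a convex combination of $3$-edge-connected spanning subgraphs.
Odd $k\ge 7$ remains open.

For the variant {\kECSM}, in which an edge can be bought several times, we give randomized algorithms with ratios $1.579$, $1.434$, and $1.548$ for $k=3,4,5$.
The earlier ratios were essentially $5/3$, $3/2$, and $8/5$.
\end{abstract}

\section{Introduction} \label{s:intro}

A graph is {\bf $k$-edge-connected} if each of its cuts contains at least $k$ edges.
Our subject is the following problem.

\begin{center} \fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc $k$-Edge-Connected Spanning Subgraph} ({\kECSS}) \\
{\em Input:} \ A multigraph $G=(V,E)$, costs $c \in \mathbb{R}^E_{\ge 0}$, and an integer $k$. \\
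{\em Output:} \ A cheapest $H \subseteq E$ such that $(V,H)$ is $k$-edge-connected.
\end{minipage}} \end{center}

Let $\de_F(S)$ be the set of edges of $F$ that leave the node set $S$.
The Cut-LP of the problem minimizes $c^T x$ over the polytope
\[
P_k=\{x \in [0,1]^E : x(\de_E(S)) \ge k \ \mbox{ for all } \emptyset \ne S \subset V\} \ .
\]
A {\bf bicriteria $(\alpha,\ell)$-approximation} returns an $\ell$-edge-connected spanning subgraph of cost at most $\alpha$ times the value of this LP.
Hershkowitz, Klein, and Zenklusen \cite{HKZ} achieved $(1,k-10)$, and Nutov and Cohen \cite{NC} achieved $(1,k-4)$.
The best bounds for general $k$ are due to Kumar and Swamy \cite{KS} and to Nutov \cite{N}.
They are $(1,k-2)$ for $k$ even, $(1-1/k,k-3)$ for $k$ odd, and $(3/2,k-1)$ for every $k$.
It is conjectured that $(1,k-1)$ is always possible, and Fu, Klein, and Koh \cite{FKK} proved this for $k=3$.

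So $k=5$ is the smallest value for which even $(1,k-2)$ was not known.
For this value the bounds above give $(4/5,2)$, and also $(6/5,3)$, by applying the $(3/2,k-1)$ result to $\frac45 x \in P_4$.
We prove the following.

\begin{theorem} \label{t:main}
{\sc $5$-ECSS} admits a deterministic bicriteria $(1,3)$-approximation.
That is, if $P_5 \ne \emptyset$, then one can compute in polynomial time a $3$-edge-connected spanning subgraph $H$ of $G$ such that $c(H) \le c^T x$ for every $x \in P_5$.
\end{theorem}

Hence $(1,k-2)$ now holds for all $k \le 6$, in addition to all even $k$.
We stress that $H$ uses every edge at most once.
If repetitions are allowed, then the bound is classical, as a spanning tree together with a Christofides tour suffices.
The theorem has the following polyhedral form.

\begin{corollary} \label{c:conv}
Every $x \in P_5$ is a convex combination of incidence vectors of $3$-edge-connected spanning subgraphs of $G$.
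\end{corollary}
\begin{proof}
Otherwise there is $w \in \mathbb{R}^E$ with $w(H)>w^T x$ for every such subgraph $H$.
Apply Theorem~\ref{t:main} with costs $c_e=\max\{w_e,0\}$, and add to its output all edges with $w_e<0$.
The result is $3$-edge-connected.
Since $x \le 1$, its weight is at most $c^T x+\sum_{e:w_e<0} w_e \le w^T x$, a contradiction.
\end{proof}

In the {\sc $k$-Edge-Connected Spanning Multi-subgraph} ({\kECSM}) problem any number of copies of an edge can be bought, and the Cut-LP has no constraints $x_e \le 1$.
The ratios in \cite{KS,N} are $1+2/k$ for $k$ even and $1+3/k$ for $k$ odd.
For $k=3$, a tree together with a tour gives $5/3$.
Thus, apart from the tiny gain that comes from the improved TSP algorithm of \cite{KKO}, the best ratios that we know of for $k=3,4,5$ are $5/3$, $3/2$, and $8/5$.
We improve all three.

\begin{theorem} \label{t:multi}
For any fixed $\epsilon>0$, {\kECSM} admits a randomized polynomial time algorithm that always returns a feasible solution, and whose expected cost is at most $\rho_k+\epsilon$ times the value of the Cut-LP, where
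\[
\rho_3=\frac{4+2/\mathrm{e}}{3}<1.579 \ , \qquad
\rho_4=\frac{5+2/\mathrm{e}}{4}<1.434 \ , \qquad
\rho_5=\frac{7+2/\mathrm{e}}{5}<1.548 \ .
\]
\end{theorem}

Let us compare our proofs with earlier ones.
The algorithms of \cite{KS,N} drop the constraint of a cut once it has $k-2$ integral edges.
Their uncrossing argument needs $k/2$ integral edges between two adjacent dropped corner sets, and for $k$ odd there may be only $(k-1)/2$.
We avoid uncrossing altogether and build on the approach of \cite{FKK}.
There a minimum spanning tree is completed by a join, and a tree edge that is used again by the join is replaced by the cheapest other edge of its cut.
The optimality of the tree pays for these replacements.
This replacement scheme, and the idea of paying for it in this way, are due to \cite{FKK}.

We start instead from a cheapest union of two edge-disjoint spanning trees.
Two observations make this work.
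First, the cuts of size $2$ in such a union are pairwise edge-disjoint, and all of them are odd with respect to a single node set, so one join fixes them all.
Second, the union remains optimal after the cost of each edge in such a cut is raised to the cost of its replacement.
This lets us bound the trees and the join under one cost function, in place of the swapping process of \cite{FKK}.

For Theorem~\ref{t:multi} we use the method of Karlin, Klein, Oveis Gharan, and Zhang \cite{KKGZ}, who sample maximum entropy spanning trees and repair the small cuts by duplicating tree edges.
Their ratio $1+O(1/\sqrt{k})$ is aimed at large $k$.
Our contribution here is only to note that a variant with two trees beats the known bounds for small $k$.

We briefly mention other related work.
If the connectivity must be exactly as required, then the best ratio for {\kECSS} is $2$ \cite{KV,J}, and the problem is APX-hard for every $k \ge 2$ \cite{P}.
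For {\kECSM}, a ratio $1+O(1/k)$ was conjectured in \cite{P}.
It was achieved in \cite{HKZ}, where this order of the error term was also shown to be best possible unless P $=$ NP.

Section~\ref{s:algo} presents the algorithm and derives Theorem~\ref{t:main} from one lemma, which is proved in Section~\ref{s:price}.
Theorem~\ref{t:multi} is proved in Section~\ref{s:multi}.
Section~\ref{s:conc} discusses the cases that we leave open.

\section{The Algorithm} \label{s:algo}

Let $n=|V|$ and $d_F(S)=|\de_F(S)|$.
A {\bf cut} is a nonempty proper subset of $V$, and we do not distinguish it from its complement.
For $Q \subseteq V$ of even size, a {\bf $Q$-join} is an edge set whose odd degree nodes are exactly those in $Q$.
A $Q$-join has an edge leaving every set $S$ with $|S \cap Q|$ odd.
We need the following classical result.

\begin{lemma}[\cite{EJ}] \label{l:join}
Let $w,z \in \mathbb{R}^E_{\ge 0}$, where $z(\de_E(S)) \ge 1$ for every cut $S$, and let $|Q|$ be even.
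Then a minimum weight $Q$-join has weight at most $w^T z$, and it can be found in polynomial time.
\end{lemma}

Fix $x \in P_5$; it is used only in the analysis.
Since $x \le 1$, the graph $G$ is $5$-edge-connected, and so it has two edge-disjoint spanning trees.
Call the union of two such trees a {\bf base}.
These sets are the bases of a matroid, namely the union of two copies of the graphic matroid of $G$.
A minimum cost base and its partition into two trees can be computed in polynomial time, see \cite{S}.

Let $B=T_1 \cup T_2$ be a minimum cost base, and let $Q$ be the set of odd degree nodes of $T_1$.
Every cut $S$ has $d_B(S) \ge 2$.
We call $S$ {\bf deficient} if $d_B(S)=2$.

\begin{lemma} \label{l:def}
Each edge of $B$ leaves at most one deficient cut, and $|S \cap Q|$ is odd for every deficient cut $S$.
\end{lemma}
\begin{proof}
Both trees have an edge leaving a deficient cut $S$, so each of them has exactly one.
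If $e \in T_i$ leaves $S$, then $S$ and $V \sem S$ are therefore the two components of $T_i-e$.
Thus $e$ determines $S$.
The sum of the $T_1$-degrees of the nodes of $S$ has the parity of $d_{T_1}(S)=1$, so $|S \cap Q|$ is odd.
\end{proof}

Let $D$ be the set of edges of $B$ that leave a deficient cut.
For $e \in D$ let $S_e$ be this cut, and let $\phi(e)$ be a cheapest edge in $\de_E(S_e) \sem B$.
Such an edge exists because $d_E(S_e) \ge 5$.
Define the {\bf price} of an edge $e \in E$ by
\begin{equation} \label{e:price}
p_e = \left\{ \begin{array}{ll}
\max\{c_e,c_{\phi(e)}\} & \mbox{if } e \in D \\
c_e & \mbox{otherwise.}
\end{array} \right.
\end{equation}

\begin{algorithm}[H]
\caption{A bicriteria $(1,3)$-approximation for {\sc $5$-ECSS}} \label{alg:main}
compute a minimum cost base $B=T_1 \cup T_2$ \\
compute $Q$, $D$, the edges $\phi(e)$, and the prices $p$ in (\ref{e:price}) \\
compute a minimum price $Q$-join $J$ in $G$ \\
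\Return{$H=B \cup J \cup \{\phi(e): e \in J \cap D\}$}
\end{algorithm}

\medskip

The unions in the last line are unions of sets, so $H \subseteq E$.
All deficient cuts are among the $n-1$ fundamental cuts of $T_1$, hence the algorithm runs in polynomial time.

\begin{lemma} \label{l:feas}
The graph $(V,H)$ is $3$-edge-connected.
\end{lemma}
\begin{proof}
It suffices to find, for each deficient cut $S$, an edge of $H \sem B$ that leaves $S$.
By Lemma~\ref{l:def}, $|S \cap Q|$ is odd, so some $e \in J$ leaves $S$.
If $e \notin B$, then $e$ is the required edge.
Otherwise $e \in D$, and $S_e=S$ by Lemma~\ref{l:def}, so $\phi(e)$ is the required edge.
\end{proof}

The cost analysis rests on the next lemma, whose proof is given in Section~\ref{s:price}.

\begin{lemma} \label{l:main}
$p(B) \le \frac45 \, p^T x$.
\end{lemma}

Assume this for now.
Every edge of $H \sem B$ is either an edge $e \in J \sem B$, whose cost is $p_e$, or an edge $\phi(e)$ with $e \in J \cap D$, whose cost is at most $p_e$.
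Hence, by Lemma~\ref{l:join} with $z=x/5$,
\[
c(H \sem B) \le p(J) \le \tfrac15 \, p^T x \ .
\]
Put $\pi=p-c$.
This vector is nonnegative and vanishes outside $B$, so $x \le 1$ gives $\pi^T x \le \pi(B)$.
Together with Lemma~\ref{l:main} we get
\[
c(H) = p(B)-\pi(B)+c(H \sem B) \le p^T x-\pi(B) = c^T x+\pi^T x-\pi(B) \le c^T x \ .
\]
So Theorem~\ref{t:main} follows once Lemma~\ref{l:main} is established.

\section{The price of the base (Lemma~\ref{l:main})} \label{s:price}

We first show that raising the costs to the prices does not destroy the optimality of $B$.
Recall that a base $B$ of a matroid has minimum $w$-weight if and only if $w_e \le w_f$ whenever $e \in B$, $f \notin B$, and $B-e+f$ is a base.

\begin{lemma} \label{l:opt}
$B$ is a minimum price base.
\end{lemma}
\begin{proof}
Let $e \in B$ and $f \notin B$ be such that $B-e+f$ is a base.
We have $p_f=c_f$, and $c_e \le c_f$ because $B$ has minimum cost.
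If $e \notin D$, then this already gives $p_e \le p_f$.

Suppose that $e \in D$.
Only one edge of $B-e$ leaves $S_e$, while every base has at least two edges leaving $S_e$.
Hence $f \in \de_E(S_e) \sem B$, and $c_{\phi(e)} \le c_f$ by the choice of $\phi(e)$.
Thus $p_e \le p_f$ in this case as well.
\end{proof}

It remains to compare an optimal base with $x$.
The following lemma is standard, and we prove it for completeness.
For a partition $\PP$ of $V$, let $\de_F(\PP)$ be the set of edges of $F$ that join different parts.
By the matroid union theorem (see \cite{S}), the rank function of our matroid is
\begin{equation} \label{e:rank}
r(F)=\min_{\PP} \big\{ |\de_F(\PP)|+2(n-|\PP|) \big\} \ .
\end{equation}

\begin{lemma} \label{l:base}
For any $w \in \mathbb{R}^E_{\ge 0}$, a minimum weight base has weight at most $\frac45 \, w^T x$.
\end{lemma}
\begin{proof}
Let $y=\frac45 x$.
If $|\PP| \ge 2$, then $y(\de_E(\PP))=\frac12 \sum_{S \in \PP} y(\de_E(S)) \ge 2|\PP|$.
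So $y(\de_E(\PP)) \ge 2(|\PP|-1)$ holds for every partition, including the trivial one.

Fix $t \ge 0$, let $F=\{e \in E: w_e \le t\}$, and let $\PP$ attain the minimum in (\ref{e:rank}) for $F$.
Since $0 \le y \le 1$,
\[
y(E \sem F) \ge y(\de_E(\PP))-|\de_F(\PP)| \ge 2(|\PP|-1)-|\de_F(\PP)| = 2(n-1)-r(F) \ .
\]
The right hand side is the number of edges of weight greater than $t$ in the base found by the greedy algorithm.
Integrating over $t \ge 0$ shows that this base has weight at most $w^T y$.
\end{proof}

Lemma~\ref{l:opt}, together with Lemma~\ref{l:base} for $w=p$, gives Lemma~\ref{l:main}.
This completes the proof of Theorem~\ref{t:main}.

\section{Better ratios for {\kECSM} with $k=3,4,5$} \label{s:multi}

Write the value of the Cut-LP of {\kECSM} as $k\tau$.
Since the LP has no upper bounds on the variables, $\tau$ does not depend on $k$.
We may assume that $n \ge 3$.
We may also work in the metric closure of $G$, because replacing an edge by a shortest path keeps the cost and decreases no cut.
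By the parsimonious property \cite{GB}, one can compute a vector $z \ge 0$ of cost $2\tau$ that has value at least $2$ on every cut and exactly $2$ on every singleton.

Choose a node $s$ and split it into two nodes $s',s''$.
Each edge $sv$ is replaced by edges $s'v$ and $s''v$ of the same cost, each with half of its $z$-value.
Denote the new graph and vector by $G'$ and $z'$.
Then $z'$ lies in the spanning tree polytope of $G'$, as we now check.
Its total value is $n$, and $G'$ has $n+1$ nodes.
A nonempty set $S \subseteq V-s$ spans value at most $|S|-1$.
Adding one of $s',s''$ to $S$ adds at most $1$ to this value, and adding both adds at most $2$.

We represent each cut of $G$ by its side $S \subseteq V-s$, so its edges correspond to the edges of $G'$ that leave $S$.
A {\bf weighted random spanning tree} is chosen with probability proportional to the product of given nonnegative weights of its edges.
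Such a tree can be sampled in polynomial time, and we use two further known facts.

\begin{enumerate}
\item
Given a point $z'$ in the spanning tree polytope and $\eta>0$, one can find, in time polynomial in the input size and $1/\eta$, weights for which every edge $f$ is in the tree with probability at most $(1+\eta)z'_f$ \cite{AGMOS}.
\item
The number of edges of a weighted random spanning tree in a fixed edge set is distributed as a sum of independent Bernoulli variables \cite{BBL}; see also \cite{KKGZ}.
\end{enumerate}

Let $\gamma>0$ be a small constant, and let $R$ be the random tree of $G'$ given by the first fact with $\eta=\gamma/n$.

\begin{lemma} \label{l:prob}
$\Pr[d_R(S)=1] \le \mathrm{e}^{-1+\gamma}$ for every nonempty $S \subseteq V-s$.
\end{lemma}
\begin{proof}
The tree has exactly $n$ edges, and the expected number of those that do not leave $S$ is at most $(1+\eta)(n-2)$.
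Hence $\mathbb{E}[d_R(S)] \ge 2-\gamma$.
Write $d_R(S)$ as a sum of independent Bernoulli variables.
Since $d_R(S) \ge 1$ always, one of them is identically $1$.
The means $q_i$ of the others sum to at least $1-\gamma$, so
$\Pr[d_R(S)=1]=\prod_i(1-q_i) \le \mathrm{e}^{-1+\gamma}$.
\end{proof}

\begin{algorithm}[H]
\caption{An approximation for {\sc $3$-ECSM}} \label{alg:multi}
compute a minimum spanning tree $T$ of $G'$, and sample $R$ \\
$A \gets \{f \in T : T-f \mbox{ has a component } S \subseteq V-s \mbox{ with } d_R(S)=1\}$ \\
\Return{the multiset union $H_3$ of $T$, $R$, and $A$, with $s'$ and $s''$ identified}
\end{algorithm}

\medskip

The multigraph $H_3$ is $3$-edge-connected.
Indeed, each of $T,R$ has an edge leaving any nonempty $S \subseteq V-s$.
If both have exactly one, then $S$ is a component of $T-f$ for the edge $f \in T$ that leaves $S$, and so $f \in A$.

Next we bound the cost.
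We have $c(T) \le 2\tau$ and $\mathbb{E}[c(R)] \le (1+\gamma)2\tau$.
For each $f \in T$, at most one component of $T-f$ avoids both $s'$ and $s''$, and this component does not depend on $R$.
So $\Pr[f \in A] \le \mathrm{e}^{-1+\gamma}$ by Lemma~\ref{l:prob}, and
\[
\mathbb{E}[c(H_3)] \le \big(4+2/\mathrm{e}+O(\gamma)\big)\tau \ .
\]

For $k=4$, add to $H_3$ a cheapest join of its odd degree nodes.
By Lemma~\ref{l:join}, applied to $z/2$, this costs at most $\tau$.
Now all cuts are even, and so they have size at least $4$.

For $k=5$, add to $H_3$ a minimum spanning tree and a cheapest join of the odd degree nodes of this tree.
The added multigraph is connected and Eulerian, hence $2$-edge-connected, and it costs at most $3\tau$.

In each case we divide the cost by $k\tau$ and take $\gamma$ small enough.
This proves Theorem~\ref{t:multi}.

\section{Concluding remarks} \label{s:conc}

We obtained the bicriteria ratio $(1,k-2)$ for $k=5$, and better ratios for {\kECSM} with $k=3,4,5$.
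This falls short of the two natural goals.
We do not prove $(1,k-2)$ for any odd $k \ge 7$, and we neither prove nor refute the conjectured $(1,k-1)$ for any $k \ge 4$.

The proof of Theorem~\ref{t:main} works in the same way with $m$ edge-disjoint spanning trees in place of two.
It then gives an $(m+1)$-edge-connected subgraph of cost at most $c^T x$ for every $x \in P_{2m+1}$.
The case $m=1$ is the theorem of \cite{FKK}, but for $m \ge 3$ the bounds of \cite{KS,N} are at least as good.
To reach connectivity $k-2$ for a larger odd $k$ along these lines, one needs a $(k-3)$-edge-connected subgraph with two properties.
Its minimum cuts should all be odd with respect to one node set, and it should stay cheap when its edges are repriced by the cost of their replacements.
We do not know how to get either property from iterative relaxation.

\end{document}
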